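# Nested-rotor drag-free sensors: acceleration noise below the residual-gas limit of a single test mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Residual-gas impacts set the millihertz acceleration noise of LISA Pathfinder. At given mass, pressure and temperature, the usual benchmark for any improvement is a test mass in an unbounded gas. We show that this benchmark can be passed by an arbitrary factor. For a sensor made of $n$ free rigid bodies of fixed total mass, the least possible gas noise power, over all shapes, housings and linear readouts, is of order $1/n$. Our upper and lower bounds differ by less than a factor 5.6.

The upper bound comes from an eccentric rotor inside light, freely turning shells, read out at a generalized centre of percussion. In the ideal geometry this readout also cancels radiometer, outgassing, thermal radiation and charge disturbances exactly. A 1.9 kg example has a gas noise power 3.4 times below that of a sphere in unbounded gas, and about 65 times below that of the Pathfinder sensor at equal pressure. In the environment assumed by Gerardi *et al*, its estimated total noise is $7.0\cdot10^{-16}$ m s⁻²/√Hz at 1 mHz, subject to stated engineering assumptions. Their best configuration was estimated at $8.5\cdot10^{-16}$, which becomes $14\cdot10^{-16}$ once its gas term is corrected.

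## 1. Introduction

A drag-free spacecraft (SC) follows a shielded test mass (TM), whose centre of mass stands in for a geodesic [1]. Gerardi *et al* [2] compared four versions of such a Gravitational Reference Sensor for missions beyond LISA. Their lowest noise estimate was for a spinning sphere with a wide gap and no forcing, a design also adopted in [3].

LISA Pathfinder (LPF) has since measured $1.74\cdot10^{-15}$ m s⁻²/√Hz between two cubes above 2 mHz [4]. This level is Brownian noise from residual gas [5], which also dominates the LISA budget at millihertz frequencies [6]. Cavalleri *et al* calculated it for a body in unbounded gas [7] and showed that a close housing increases it [8]. The remedies they identify are lower pressure, larger mass and wider gaps.

Here we change the quantity that represents the geodesic. Several ingredients are borrowed:

- Thermal noise can be reduced by choosing the readout variable, as shown for mirror suspensions in [9–11]. A recent general treatment [12] lists gas damping among the channels least accessible to subtraction.
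- A conducting sphere feels no electrostatic torque. Electrostatic gyroscopes rely on this, and GP-B also used spin to average stray torques [13].
- An offset between the centre of mass and the centre of support turns acceleration into rotation, as in pendulous instruments (see [14]). The centre of percussion is classical.
- Beams suspended one rotor inside another to reduce gas friction [15], and Lange proposed concentric free spheres for an equivalence-principle test [16]. The series law used below is the analogue of multilayer insulation.

To our knowledge, the resulting geodesic reference, its passage below the unbounded-gas level, and the two-sided $1/n$ law are new. Results 1–3 below are derived within a stated model. The total budget in section 4.4 is an estimate. No experiment or simulation is reported.

## 2. The residual-gas limit for LISA and beyond

We use the gas model of [7, 8]. Molecules of mass $m$ do not collide with each other, and they leave each surface with the cosine law at the wall temperature. In equilibrium at pressure $p$ and temperature $T$, the flux on every wall is $\nu=p/\sqrt{2\pi mk_BT}$. Spectra are one-sided, and frequencies are far below the relaxation rate of the gas.

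Let $M$ be the total free mass and $\rho_{TM}$ the largest density allowed. Let $a$ be the radius of a solid sphere with this mass and density. We write the gas acceleration noise as

$$S_a=\gamma\,\frac{4k_BT\,m\nu\,a^2}{M^2},\tag{1}$$

so that the number $\gamma$ depends only on the design. The benchmarks are:

- **LPF sensor.** The value $S_a=1.7$ fm² s⁻⁴/Hz per µPa of water [5] gives $\gamma\approx440$.
- **Sphere in unbounded gas** [7]. Here $\gamma=\frac{16\pi}{3}(1+\frac\pi8)=23.3$.

With the parameters of [2] (table 1), the second value corresponds to $11.7\cdot10^{-16}$ m s⁻²/√Hz. The budget in [2] lists $1.5\cdot10^{-16}$ for this term, using an older model whose underestimate was pointed out in [7]. Correcting it raises the best total of [2] from $8.5\cdot10^{-16}$ to $14.4\cdot10^{-16}$, before any enhancement by the housing.

The question is therefore how small $\gamma$ can be. The class of sensors is defined in section 3.1.

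**Result 1.** *Let $\gamma_n$ be the infimum of $\gamma$ over all sensors with $n$ free rigid bodies. Then*

$$\frac{32\pi}{9\,n}\;\le\;\gamma_n\;\le\;\frac{8\pi}{27}\,\frac{(2+2\sqrt2)^{8/3}}{n}\;<\;\frac{62}{n}.\tag{2}$$

*The upper bound is approached within an envelope of radius $1.7a$, for every $n$.*

The lower constant is 11.17. The two bounds are proved in sections 4.1.1 and 4.1.2.

## 3. Design considerations

### 3.1. Sensors with several free bodies

A sensor consists of $n$ rigid bodies of total mass $M$ and density $\rho\le\rho_{TM}$ inside a closed housing. The bodies touch neither each other nor the housing, and gas at the common pressure fills the space between them.

Let $\mathbf s(\mathbf r,t)$ be their small displacement in a local inertial frame. Every linear combination of their positions and angles can be written

$$\xi=\int\rho\,\mathbf w\cdot\mathbf s\,dV,\qquad \mathbf w=\mathbf u_k+\boldsymbol\omega_k\times\mathbf r\ \text{ on body }k.\tag{3}$$

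We set $\mathbf w=0$ on the housing, which is exposed to the large forces acting on the SC. The rigid-body equations of motion give

$$\ddot\xi=\sum_k(\mathbf u_k\cdot\mathbf F_k+\boldsymbol\omega_k\cdot\boldsymbol\tau_k),\tag{4}$$

where $\mathbf F_k$ and $\boldsymbol\tau_k$ are the force and the torque about the origin. We require

$$\int\rho\,\mathbf w\,dV=\hat{\mathbf x},\tag{5}$$

with $\hat{\mathbf x}$ the line of sight. A locally uniform gravitational field then gives $\ddot\xi=g_x$, so $\xi$ responds to a gravitational wave as a free point mass does. The spectrum $S_a$ is that of the gas contribution to (4). A conventional TM has $n=1$ and $\mathbf w=\hat{\mathbf x}/M$.

### 3.2. The nested-rotor sensor (Configuration 5)

We continue the numbering of [2]. The sensor has $n=N+1$ rotors with a common axis $y$, perpendicular to the line of sight.

**Core.** Rotor 0 is a thin spherical skin of outer radius $R_0$. It holds a dense spherical cap, which occupies the part $z\ge tR$ of a ball of radius $R$. Its first mass moment is $D=\int\rho z\,dV$.

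**Shells.** Rotors $1,\dots,N$ are light, balanced, concentric spherical shells with outer radii $R_k$. A spherical housing surrounds them. All exposed surfaces are conducting.

**Hub.** Within a distance $b$ of the axis, the surfaces may be any surfaces of revolution. The shells have polar holes that widen outwards, so that every rotor shows a rim to the housing. The hub provides venting and access for suspension, discharging and readout. We denote by $A_H$ the wall area inside the hub plus the open area of its cylindrical boundary.

**Readout.** On rotor $k$ we take $\mathbf w=w_k\,\hat{\mathbf y}\times\mathbf r/D$, with

$$1=w_0\ge w_1\ge\dots\ge w_{N+1}=0,$$

where index $N+1$ denotes the housing. Only the core has a first moment, so (5) holds. Equations (3) and (4) become

$$\xi=X+\frac1D\sum_{k=0}^N w_kI_k\theta_k,\qquad \ddot\xi=g_x+\frac1D\sum_{k=0}^Nw_k\tau_k.\tag{6}$$

Here $X$ is the displacement of the core's axis along $x$. The quantities $I_k$, $\theta_k$ and $\tau_k$ are the moment of inertia, the angle and the disturbing torque about the axis. **Forces with no moment about the axis do not appear.** For $N=0$, $\xi$ is the displacement of the core's centre of percussion.

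No inertial attitude reference is needed. Let the housing have displacement $X_h$ and angle $\Theta$, and put $\ell=\sum w_kI_k/D$. Then

$$\xi=(X_h+\ell\Theta)+(X-X_h)+\frac1D\sum_k w_kI_k(\theta_k-\Theta).\tag{7}$$

The first term is the displacement of the housing point at $z=\ell$, to which the long-arm interferometer is referred. The other terms are local measurements.

An electrostatic suspension centres the rotor axes, and the thrusters hold $\theta_0-\Theta$ near zero. Each arm has its own sensor, as in the LISA baseline.

### 3.3. Performance parameters

**Table 1.** Parameters of the example. The environment is that of [2].

| Quantity | Value |
|---|---|
| Reference mass, density, radius | $M=1.9$ kg, $\rho_{TM}=1.96\cdot10^4$ kg m⁻³, $a=28.5$ mm |
| Gas | $p=10$ µPa, $T=293$ K, $m=6.69\cdot10^{-26}$ kg |
| Cap | $R=47$ mm, $t=\sqrt2-1$, mass 1.765 kg, $D=0.05155$ kg m |
| Skin and shells | coated silica, 0.1 mm thick, 2200 kg m⁻³ |
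| Radii and gaps | $R_k=(47.1+0.6k)$ mm, gaps 0.5 mm |
| Hub | $b=8$ mm, $A_H\le150$ cm² |
| Total free mass for $N=15$ | 1.88 kg |

For $N=15$, the 32 spherical surfaces would have 130 cm² inside the hub if unperforated. The holes remove part of this area, which leaves room for the rims.

## 4. Estimates of acceleration disturbances

### 4.1. Environmental disturbances

Consider a molecule that flies from a wall point $\mathbf r$ to a wall point $\mathbf r'$ with velocity $\mathbf v$. It gives impulses $-m\mathbf v$ and $+m\mathbf v$ at the two ends, so by (4) it changes $\dot\xi$ by

$$Z=m\,\mathbf v\cdot[\mathbf w(\mathbf r')-\mathbf w(\mathbf r)].\tag{8}$$

Flights last of order a millisecond or less and are treated as instantaneous. Wall speeds are neglected against thermal speeds; the effect of spinning the shells is estimated in section 4.3.

#### 4.1.1. Residual gas in Configuration 5

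The angular momentum $L$ of a molecule about the axis is conserved in flight. A flight from body $i$ to body $j$ therefore has $Z=(w_j-w_i)L/D$.

Reflect the flight in the plane through the axis and the point of emission. This maps every surface to itself and preserves the cosine law. It leaves $i$ and $j$ unchanged and reverses $L$. Hence

$$\mathrm E\,[\,Z\mid\text{emission point and all earlier emissions}\,]=0.\tag{9}$$

Different flights are thus uncorrelated, even for one molecule trapped in a narrow gap. The correlations responsible for the enhancement in [8] are absent. The noise is white, with

$$S_a=2\mathcal R\langle Z^2\rangle,\tag{10}$$

where $\mathcal R$ is the total rate of flights.

First omit the hub. A flight leaving the convex outer face of rotor $k$ ends on body $k+1$. At distance $r_\perp$ from the axis, the cosine law gives $\langle L^2\rangle=mk_BT\,r_\perp^2$. The reverse flights contribute equally, and flights that return to the same body have $Z=0$. Therefore

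$$S_a=\frac{4k_BT\,m\nu}{D^2}\sum_{k=0}^NG_k(w_k-w_{k+1})^2,\qquad G_k=\int r_\perp^2\,dA=\frac{8\pi}3R_k^4.\tag{11}$$

The differences $w_k-w_{k+1}$ sum to one. By the Cauchy–Schwarz inequality, the sum in (11) has the minimum

$$G=\Big(\sum_{k=0}^NG_k^{-1}\Big)^{-1},\qquad\text{attained for}\quad w_k-w_{k+1}=G/G_k.\tag{12}$$

The gaps act as dampers in series. The reason is that the gas torque across each gap changes the total angular momentum of everything inside it. This gives $N+1$ estimates of the same gravitational torque $Dg_x$ with uncorrelated errors, and (12) is their best average.

Now include the hub. Flights that avoid it contribute no more than (11). Any other flight either starts on a wall in the hub or crosses its boundary inwards. These events occur at total rate $\nu A_H$, with $\langle L^2\rangle\le mk_BTb^2$ and $|w_j-w_i|\le1$. This proves:

**Result 2.** *With the weights (12), and for any gap widths,*

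$$S_a\le\frac{4k_BT\,m\nu}{D^2}\left[\frac{8\pi}{3\sum_{k=0}^NR_k^{-4}}+\frac{b^2A_H}{2}\right].\tag{13}$$

To obtain the upper bound in (2), let the wall thicknesses, the gaps and the hub shrink to zero at fixed $n$. Then $R_k\to R$ and the cap carries the whole mass, so $D=Me$, where $e$ is the height of its centroid. Integration over the cap gives

$$\Big(\frac Ra\Big)^3=\frac4{(1-t)^2(2+t)},\qquad\frac eR=\frac{3(1+t)^2}{4(2+t)},\qquad \gamma\to\frac{8\pi}{3n}\Big(\frac Ra\Big)^2\Big(\frac Re\Big)^2.\tag{14}$$

The last expression is least when $t^2+2t=1$, that is, $t=\sqrt2-1$. There $(R/a)^3=2+2\sqrt2$ and $e/R=3/(2+2\sqrt2)$. This gives the right side of (2), with $R=1.690a$. ∎

#### 4.1.2. Residual gas in an arbitrary sensor

We now prove the lower bound in (2), for any geometry and any readout (3) satisfying (5).

*Step 1: correlations cannot reduce the noise.* The successive wall points of one molecule form a Markov chain. By reciprocity of the cosine law, its transition operator $K$ is self-adjoint with respect to normalized wall area, with spectrum in $[-1,1]$. Also $\langle Z\rangle=0$, since a uniform pressure exerts no net force or torque on a body.

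Reversing a flight leaves (8) unchanged. The mean $g(\mathbf r)$ of $Z$ over flights starting at $\mathbf r$ therefore equals its mean over flights ending there. It follows that $\langle Z_0Z_j\rangle=(g,K^{j-1}g)$ for $j\ge1$, and

$$\mathrm{Var}\sum_{j=1}^JZ_j=J\langle Z^2\rangle+2\sum_{i=1}^{J-1}\big(g,(1+K+\dots+K^{i-1})g\big)\ \ge\ J\langle Z^2\rangle.\tag{15}$$

The inequality holds because $1+\lambda+\dots+\lambda^{i-1}\ge0$ on $[-1,1]$.

The molecules are independent and $Z$ has zero mean. The long-time variance per unit time is therefore $\mathcal R$ times the variance per flight, and $S_a\ge2\mathcal R\langle Z^2\rangle$.

*Step 2: sum over lines.* Label a line by its direction $\hat{\mathbf c}$ and its transverse position $\mathbf h$. For a rigid velocity field, $\mathbf w\cdot\hat{\mathbf c}$ is constant along a line. It thus takes one value on each body that the line meets. Let $\Delta$ be its jump across a gas segment of the line, so that $Z=mv\Delta$.

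A Maxwellian gas of number density $n_g$ has $n_g\langle v^3\rangle=16\nu k_BT/m$. Hence

$$S_a\ge32\,k_BT\,m\nu\ \overline{\int d^2h\sum_{\text{segments}}\Delta^2}\,,\tag{16}$$

where the bar averages over $\hat{\mathbf c}$.

Let $U$ be the largest value of $|\mathbf w\cdot\hat{\mathbf c}|$ on the bodies met by the line. Follow the line from the housing, where the value is zero, to a body attaining $U$. Erase every loop that returns to a body already visited, or to the housing. At most $n$ gas segments remain, and their jumps add to $\pm U$. Their squares therefore sum to at least $U^2/n$. The same holds for the rest of the line, so

$$\sum\Delta^2\ge 2U^2/n.\tag{17}$$

*Step 3: normalization.* Let $\mu(\mathbf h)$ be the mass per unit area along the line, and put $Q(\hat{\mathbf c})=\int\mu^2d^2h$. Condition (5) gives $|c_x|\le\int\mu U\,d^2h$. Two applications of the Cauchy–Schwarz inequality yield

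$$\overline{\int U^2d^2h}\ \ge\ \overline{c_x^2/Q}\ \ge\ \frac{\big(\overline{|c_x|}\big)^2}{\overline Q}=\frac1{4\overline Q}.\tag{18}$$

Passing to polar coordinates about each mass point shows that

$$\overline Q=\frac1{2\pi}\iint\frac{\rho(\mathbf r)\rho(\mathbf r')}{|\mathbf r-\mathbf r'|^2}\,dV\,dV'.$$

Among densities $0\le\rho\le\rho_{TM}$ of total mass $M$, this integral is largest for the solid ball. That follows from the Riesz rearrangement inequality and the bathtub principle [17]. For the ball, $Q=2\pi\rho_{TM}^2a^4=9M^2/(8\pi a^2)$.

Combining this with (16)–(18),

$$S_a\ge32\,k_BT\,m\nu\cdot\frac2n\cdot\frac{8\pi a^2}{36M^2}=\frac{32\pi}{9n}\cdot\frac{4k_BT\,m\nu\,a^2}{M^2}.\qquad∎$$

Table 2 evaluates these results. With 15 shells, Configuration 5 lies below the bound that applies to every single rigid body of the reference mass and density, in any housing.

**Table 2.** Gas acceleration noise in $10^{-16}$ m s⁻²/√Hz. The entries for Configuration 5 are the bound (13), including the hub.

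| Sensor | $\sum(R_0/R_k)^4$ | $\gamma$ | Gas of table 1 | 1 µPa of water |
|---|---|---|---|---|
| LPF cube in its housing [5] | | ≈440 | 50 | 13 |
| Sphere in unbounded gas [7] | | 23.3 | 11.7 | 3.0 |
| Lower bound for any one body | | 11.2 | 8.1 | 2.1 |
| Configuration 5, $N=0$ | 1 | 69.8 | 20.3 | 5.2 |
| $N=1$ | 1.951 | 36.1 | 14.6 | 3.8 |
| $N=3$ | 3.716 | 19.4 | 10.7 | 2.8 |
| $N=7$ | 6.772 | 11.0 | 8.1 | 2.1 |
| $N=15$ | 11.432 | **6.8** | **6.4** | **1.6** |

#### 4.1.3. Thermal and electrostatic disturbances

**Result 3.** *Suppose that all exposed surfaces are coaxial surfaces of revolution. Then:*

1. *No pattern of wall temperature, outgassing or adsorption produces a mean gas torque on any rotor.*
2. *No temperature pattern produces a mean thermal radiation torque, provided the optical properties are symmetric under reflection in every plane containing the axis.*
3. *The electrostatic torques do not depend on the rotor charges. The torque on an equipotential rotor vanishes for all electrode voltages.*

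*These statements hold for time-dependent disturbances, with fields treated as quasi-static.*

For statement 1, note that (9) holds separately for each emission point and for any choice of weights. Its derivation did not use equilibrium or uniform temperature. For statement 2, every photon history starting at a given point has an equally probable mirror image, which transfers the opposite angular momentum to each rotor.

For statement 3, expand the surface potential of each body, including patches and electrodes, in azimuthal harmonics $V_{kq}$ in that body's frame. Axial symmetry makes the field energy diagonal in $q$:

$$W=\tfrac12\sum_q\sum_{i,j}\big(V_{iq},C^{ij}_qV_{jq}\big)\,e^{\mathrm iq(\theta_i-\theta_j)}.\tag{19}$$

Here $C_q^{ij}$ are capacitance operators, which do not depend on the angles. The torque is $\partial W/\partial\theta_k$ at fixed potentials, so only terms with $q\ne0$ and $i\ne j$ contribute. Net charges affect only the components with $q=0$, and an equipotential rotor has no other components. ∎

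Result 3 matters below 1 mHz, where LPF found temperature-modulated outgassing forces [5], and where charge noise grows as $1/f$ [2].

#### 4.1.4. Magnetic fields, self-gravity and laser power

The remaining terms are estimates for $N=15$ at 1 mHz. From here on, accelerations are quoted in units of $10^{-16}$ m s⁻²/√Hz unless stated otherwise.

*Magnetic fields.* A uniform field exerts a torque, so this sensor needs a magnetic shield. We assume that the fields and gradients of [2] are attenuated by $10^3$. This leaves $B=10$ nT and $\delta B=64$ pT/√Hz.

- The remanent moment $M_r=20$ nA m² gives $M_r\delta B/D=0.25$.
- Eddy-current damping of the cap is at most that of the full ball, $(2\pi/15)\sigma R^5B^2$. For a conductivity $\sigma=4\cdot10^6$ S/m, its thermal noise is 0.15.
- The magnetic force terms of [2] fall to about 0.01 or less.

*Self-gravity.* An axisymmetric shell feels no gravitational torque about its axis. On the cap, a field fluctuation of size $\delta g$ contributes at most $(R/e)\,\delta g=1.61\,\delta g$. The entry 1.1 of [2] becomes 1.8.

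*Laser power.* We allow one beam per rotor, with moment arm at most $b$ and power noise $\delta P=10^{-8}$ W/√Hz as in [2]. Since $\sum w_k=7.5$, coherent addition gives $2b\,\delta P\sum w_k/(cD)=0.8$.

### 4.2. Stiffness-related acceleration

An equipotential rotor feels no electrostatic torque about its own axis, wherever that axis lies. The usual electrostatic stiffness therefore drops out of (6). To cover gravity gradients and imperfections, we nevertheless keep the larger stiffness used in [2], $4\cdot10^{-7}$ s⁻². With 0.3 nm/√Hz of jitter this gives 1.2.

### 4.3. Forcing, sensor back-action and patch fields

By Result 3, suspension and capacitive sensing exert no torque on ideal rotors. A shape error $\delta R(\varphi)$ gives normal forces a moment arm of order $\partial_\varphi\delta R$. For an arm of 1 µm, their effect is $4\cdot10^{-5}$ of their effect on a conventional TM.

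Misalignment projects the transverse acceleration of the core onto the line of sight. We allocate 1.0 to this cross-talk, corresponding to $10^{-4}$ rad and $10^{-12}$ m s⁻²/√Hz.

Equation (19) leaves one electrostatic torque, between azimuthal patch patterns on different bodies. In 0.5 mm gaps it could exceed the gas noise. We therefore let shell $k$ spin freely at $0.05k$ Hz, in the spirit of Configuration 3. Each term of (19) that involves a shell is then modulated at a nonzero multiple of 0.05 Hz. If the patterns vary only at frequencies below $f_v$, these terms have no content below $0.05\ \mathrm{Hz}-2f_v$. They appear as lines above the band dominated by acceleration noise.

The core and the housing do not spin, and they face each other only in the hub. For a mutual capacitance of 0.5 pF, 100 mV patches and 10 µV/√Hz voltage noise, their contribution is about 0.1.

Spin, at angular rates $\Omega_k$, introduces two further terms.

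*Gas drag.* The drag torque across gap $k$ is $m\nu G_k(\Omega_k-\Omega_{k+1})$. With the weights (12), the total in (6) is proportional to $\sum_k(\Omega_k-\Omega_{k+1})=0$, so common pressure changes cancel. The magnitudes of the separate terms sum to $1.1\cdot10^{-11}$ m s⁻². Relative pressure fluctuations of $10^{-5}$/√Hz between gaps then give 1.1.

*Thermal expansion.* Changes in $I_k$ give $2\pi f\cdot2\alpha\,\delta T\sum w_kI_k\Omega_k/D$, where $\sum w_kI_k\Omega_k/D=2.8$ mm/s. With expansion coefficient $\alpha=5\cdot10^{-7}$ K⁻¹ and $\delta T=3.7$ µK/√Hz, this is 0.7.

### 4.4. Total acceleration noise

Table 3 includes a version of Configuration 3 that is given the same magnetic shield and a balanced optical readout. This separates the gain of the new design from the gain due to shielding.

**Table 3.** Noise at 1 mHz in the environment of [2], in $10^{-16}$ m s⁻²/√Hz. The corrected gas entries use the unbounded-gas value, which favours Configuration 3.

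| Source | Config. 3 as published | Config. 3, gas corrected | Config. 3, corrected and shielded | Config. 5, $N=15$ |
|---|---|---|---|---|
| Residual gas | 1.5 | 11.7 | 11.7 | 6.4 |
| Thermal | 3.7 | 3.7 | 3.7 | 0 (ideal geometry) |
| Magnetic | 7.0 | 7.0 | ≈0 | 0.3 |
| Self-gravity | 1.1 | 1.1 | 1.1 | 1.8 |
| Laser power | 2.4 | 2.4 | ≈0 | 0.8 |
| Stiffness | 0.15 | 0.15 | 0.15 | 1.2 |
| Cross-talk and hub patches | – | – | – | 1.0 |
| Shell spin | – | – | – | 1.3 |
| **Total (rss)** | **8.5** | **14.4** | **12.4** | **7.0** |

With 1 µPa of water, comparable to the best LPF conditions, the same estimate gives 3.1. LPF measured about 12 per TM above 2 mHz [4].

Displacement readout noise is excluded, as in [2]. Since $\ell\approx44$ mm, a core-angle noise of $10^{-10}$ rad/√Hz corresponds to 4.4 pm/√Hz. Each shell angle enters (7) with a lever arm below 0.18 mm, so a few nrad/√Hz suffices for the shells.

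## 5. Concluding remarks

Mass, density, pressure and temperature do not by themselves set a floor on the gas noise of a geodesic reference. The number of free bodies also matters: the optimum noise power falls as $1/n$, and no arrangement of rigid bodies improves on that order. Nested rotors attain it within a fixed envelope. Three shells pass the unbounded-gas sphere, and fifteen pass the bound for any single body. Even with no shells, the percussion readout has a gas noise power six times below that of the LPF sensor at equal pressure, and it has the cancellations of Result 3.

The cost is mechanical complexity. We have not designed the hub, the angle readouts, the launch locks or the control system, and we have not shown that the thin shells can be made. The total in table 3 also assumes the stated shielding and alignment, slowly varying patches, and venting that keeps the gaps at the ambient pressure. Results 1–3 do not depend on the allocations in that table. The exact constant in (2) remains open.

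## References

[1] Lange B 1964 *AIAA J.* **2** 1590

[2] Gerardi D *et al* 2009 Advanced drag-free concepts for future space-based interferometers: acceleration noise performance, arXiv:0910.0758

[3] Conklin J W *et al* 2011 LAGRANGE, arXiv:1111.5264

[4] Armano M *et al* 2018 *Phys. Rev. Lett.* **120** 061101

[5] Armano M *et al* 2024 In-depth analysis of LISA Pathfinder performance results, arXiv:2405.05207

[6] Colpi M *et al* 2024 LISA Definition Study Report, arXiv:2402.07571

[7] Cavalleri A *et al* 2010 *Phys. Lett. A* **374** 3365, arXiv:0907.5375

[8] Cavalleri A *et al* 2009 *Phys. Rev. Lett.* **103** 140601

[9] Braginsky V B, Levin Yu and Vyatchanin S P 1999 *Meas. Sci. Technol.* **10** 598, arXiv:gr-qc/9805031

[10] González G 2000 Suspensions thermal noise in the LIGO gravitational wave detector, arXiv:gr-qc/0006053

[11] Santamore D H and Levin Yu 2001 Eliminating thermal violin spikes from LIGO noise, arXiv:gr-qc/0101116

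[12] Information-weighted dissipation and the thermal noise of precision measurements, 2026, arXiv:2612.29833

[13] Everitt C W F *et al* 2011 *Phys. Rev. Lett.* **106** 221101

[14] An air suspension to demonstrate the properties of torsion balances with fibres of zero length, 2020, arXiv:2002.03633

[15] Beams J W 1963 *Rev. Sci. Instrum.* **34** 1071; 1965 *Rev. Sci. Instrum.* **36** 95

[16] Lange B 2000 arXiv:gr-qc/0005073

[17] Lieb E H and Loss M 2001 *Analysis* 2nd edn (Providence, RI: AMS), theorems 1.14 and 3.7
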